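\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dth}{\partial_\theta}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{alg}{Algorithm}

\title{Good bases for tame polynomials by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of M.~Schulze's theorem that a good basis of the Brieskorn lattice can be computed for every cohomologically tame polynomial. A trace argument shows that any lift of a basis of the Jacobian algebra generates the lattice under the Gauss--Manin operator. This replaces the approximation of the lattice and the stopping test on its spectrum. The rest is linear algebra and needs no opposite filtration.

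\medskip\noindent
\emph{Key words:} tame polynomial, Brieskorn lattice, V--filtration, good basis.

\noindent\emph{MSC:} 32S40, 32S35, 13N10, 68W30.
\end{abstract}

\section*{Introduction}

Let $f\in\C[\ul x]=\C[x_0,\dots,x_n]$, $n\ge1$, be cohomologically tame, with Milnor number $\mu$. Its Brieskorn lattice $G_0$ is a free $\C[\theta]$--module of rank $\mu$. It carries an operator $t$ with $[t,\theta]=\theta^2$ and an increasing filtration $V_\bullet$. A basis $\ul\phi$ of $G_0$ is good if
\[
t\ul\phi=\ul\phi\,\bigl(A_0+\theta\diag(\alpha_1,\dots,\alpha_\mu)\bigr),
\qquad A_0\in\C^{\mu\times\mu},\quad \phi_i\in V_{\alpha_i}.
\]

Good bases were constructed by M.~Saito \cite{Sai89} for isolated singularities and by C.~Sabbah \cite{Sab06} for tame polynomials; see also \cite[App.~B]{DS03}. Both constructions go through a filtration opposite to the Hodge filtration. A.~Douai \cite{Dou99} gave an algorithm for convenient Newton non--degenerate polynomials. The general case is due to M.~Schulze \cite{Sch05}: \emph{there is an algorithm which, given any cohomologically tame $f$, returns polynomials representing a good basis of $G_0$, together with the matrix of $t$.}

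Schulze approximates $G_0$ by a doubly indexed family of modules presented by Gr\"obner bases. He computes the spectrum of each candidate, and starts again unless its mean value is $\frac{n+1}2$. He then constructs an opposite filtration and reduces with respect to a monomial ordering built from it.

We prove the same statement (Theorem~\ref{main}) with a simpler algorithm, which rests on three observations.

First, no proper $t$--invariant submodule of $G_0$ maps onto $G_0/\theta G_0$, since the quotient would be a nonzero finite--dimensional module over the Weyl algebra. So $G_0$ is obtained from any monomial basis of the Jacobian algebra by applying $t$ until nothing new appears. The approximating modules, the comparison of spectra and the theorem on their mean value all drop out.

Second, the whole V--filtration can be read from the generalized eigenspaces of a single finite matrix, without shearing transformations.

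Third, the V--filtration assigns weights to the terms of the matrix of $t$, and Hodge theory is needed only in the top weight. There it says that Jordan chains lift from $\theta=0$, so that one explicit linear system is solvable. This takes the place of the opposite filtration. The unwanted terms of lower weight are then cancelled one after another.

We quote only the structure theorem of Sabbah stated as Theorem~\ref{input}, all of which is also quoted in \cite{Sch05}. We use neither the results of \cite{Sch05} nor the existence of good bases. Several of the tools are old. The trace argument is the classical one for the Weyl algebra. Saturation of lattices is the method of R.~G\'erard and A.~Levelt \cite{GL73} and is used in \cite[\S3]{Sch05}. The idea that strictness leads to good bases is Saito's. The elementary base change in our last step is that of \cite[\S7]{Sch05}, written in terms of weights. We make no claim about running times.

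Bases are written as rows, $E$ is the unit matrix, $E_{ij}$ are the matrix units and $\epsilon_i$ the unit vectors. We assume exact arithmetic in the field generated by the coefficients of $f$; no step leaves this field. Apart from one Gr\"obner basis of the Jacobian ideal, the algorithms use Gaussian elimination, Hermite reduction over polynomial rings in one variable, and eigenvalues which are known to be rational and so can be found by trial.

\section{Gauss--Manin system}

Following \cite[\S8]{Sab06}, we call $f$ cohomologically tame if it extends to a proper function $\bar f$ on a quasi--projective partial compactification $j\colon\C^{n+1}\hookrightarrow Y$ such that, for every $c\in\C$, the vanishing cycles $\phi_{\bar f-c}Rj_*\Q$ are supported at finitely many points of $\C^{n+1}$. The Jacobian algebra $\C[\ul x]/(\partial_{x_0}f,\dots,\partial_{x_n}f)$ then has finite dimension $\mu$. We assume $\mu>0$, as otherwise there is nothing to compute.

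Put $d_j:=\partial_{x_j}(f)-\theta\partial_{x_j}$ and $\tau:=\theta^{-1}$. The Brieskorn lattice and the Fourier transformed Gauss--Manin system are \cite[\S2]{Sab18}
\[
G_0:=\C[\ul x,\theta]\Big/\sum_{j=0}^n d_j\,\C[\ul x,\theta],
\qquad G:=G_0\otimes_{\C[\theta]}\C[\tau,\theta].
\]
Thus $G_0/\theta G_0$ is the Jacobian algebra. The operator $t:=f+\theta^2\dth$ satisfies $[t,d_j]=\theta d_j$, so it acts on $G_0$ and $G$. With $D:=\tau t$, usually written $-\tau\partial_\tau$, we have
\begin{equation}\label{comm}
t\theta-\theta t=\theta^2,\qquad D\theta=\theta(D+1).
\end{equation}
By a $\C[\tau]$--lattice we mean the $\C[\tau]$--span of a $\C[\tau,\theta]$--basis of $G$.

\begin{thm}[C.~Sabbah {\cite[\S\S1, 10, 13]{Sab06}}; see also {\cite[\S2]{Sab18}}]\label{input}\
\begin{enumerate}
\item The $\C[\theta]$--module $G_0$ is free of rank $\mu$. In particular, $G_0\subset G$.
\item There is a unique increasing exhaustive filtration $V_\bullet$ of $G$ by $D$--invariant $\C[\tau]$--lattices, indexed by finitely many cosets of $\Z$ in $\Q$, such that $\theta V_\alpha=V_{\alpha+1}$ and $D-\alpha$ is nilpotent on $\gr_\alpha:=V_\alpha/V_{<\alpha}$.
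\item Let $G_k\gr_\alpha$ be the image of $\tau^kG_0\cap V_\alpha$ in $\gr_\alpha$. For all $\alpha$, $k$ and $p\ge1$,
\[
(D-\alpha)^p(\gr_\alpha)\cap G_{k+p}\gr_\alpha=(D-\alpha)^p(G_k\gr_\alpha).
\]
\end{enumerate}
\end{thm}

Part (2) expresses that $G$ is regular at $\tau=0$ with quasi--unipotent monodromy. Part (3) is the strictness of morphisms of mixed Hodge structures for $0\le\alpha<1$, and powers of $\theta$ transport it to the other indices. Since $\theta[\partial_{x_0}h]=[\partial_{x_0}(f)h]$, the submodule $G_0\subset G$ is also the image of $\C[\ul x]$, which is the definition taken in \cite{Sch05}. We define $V_\alpha$ for all $\alpha\in\Q$ by rounding $\alpha$ down to an index, and put $V_\alpha G_0:=V_\alpha\cap G_0$.

\begin{defn}
For a $\C[\theta]$--basis $\ul\phi$ of $G_0$, define $A^{\ul\phi}\in\C[\theta]^{\mu\times\mu}$ by $t\ul\phi=\ul\phi A^{\ul\phi}$. The basis is \emph{good} if there are $\alpha_i\in\Q$ such that $\phi_i\in V_{\alpha_i}G_0$ for all $i$ and $A^{\ul\phi}-\theta\diag(\alpha_1,\dots,\alpha_\mu)$ is constant.
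\end{defn}

By \eqref{comm}, $t$ acts on coordinate vectors as $A^{\ul\phi}+\theta^2\dth$.

\section{Brieskorn lattice}

A lift of a basis of the Jacobian algebra need not generate $G_0$ over $\C[\theta]$; see Section~\ref{example}. It does generate once $t$ is allowed.

\begin{lem}\label{trace}
Let $L\subset G_0$ be a $t$--invariant $\C[\theta]$--submodule with $L+\theta G_0=G_0$. Then $L=G_0$.
\end{lem}
\begin{proof}
The finitely generated $\C[\theta]$--module $Q:=G_0/L$ satisfies $\theta Q=Q$, so it has no free summand. Hence $\dim_\C Q<\infty$, and $\theta$ is bijective on $Q$. The operator $t$ acts on $Q$, and \eqref{comm} gives $\theta^{-1}t-t\theta^{-1}=\mathrm{id}_Q$. Taking traces, we get $\dim_\C Q=0$.
\end{proof}

\begin{alg}\label{algG}\

\noindent\emph{Input:} A cohomologically tame polynomial $f$.

\noindent\emph{Output:} A basis $\ul e$ of $G_0$, with representatives in $\C[\ul x,\theta]$, and the matrix $A^{\ul e}$.
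\begin{enumerate}
\item Find monomials $m_1,\dots,m_\mu$ which form a basis of the Jacobian algebra.
\item For $l=0,1,2,\dots$, consider the finite $\C(\theta)$--linear system
\[
fm_i=\sum_{k=1}^\mu m_kR_{ki}+\sum_{j=0}^n d_jh_{ji}\qquad(1\le i\le\mu)
\]
in the unknowns $R_{ki}\in\C(\theta)$ and $h_{ji}\in\C(\theta)[\ul x]$ with $\deg_{\ul x}h_{ji}\le l$. Stop at the first solution.
\item Put $T:=R+\theta^2\dth$. Starting from $L:=\C[\theta]^\mu\subset\C(\theta)^\mu$, replace $L$ by $L+TL$ until it no longer grows.
\item Return a basis of $L$ and the matrix of $T$ in this basis, where $v\in L$ stands for $[\ul m]v$.
\end{enumerate}
\end{alg}

\begin{lem}\label{lemG}
Algorithm~\ref{algG} stops and has the stated output.
\end{lem}
\begin{proof}
The determinant of $[\ul m]$ with respect to a basis of $G_0$ is nonzero at $\theta=0$. So $[\ul m]$ is a basis of the vector space
\[
G_0\otimes_{\C[\theta]}\C(\theta)=\C(\theta)[\ul x]\Big/\sum_jd_j\,\C(\theta)[\ul x],
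\]
which contains $G_0$. Hence the system in step 2 is solvable for large $l$. Every solution satisfies $t[\ul m]=[\ul m]R$, so $T$ is the operator $t$ in these coordinates.

By \eqref{comm}, $L+tL$ is the $\C[\theta]$--module generated by the generators of $L$ and their images under $t$. After $k$ rounds of step 3, $L$ is therefore generated by the classes $t^j[m_i]=[f^jm_i]\in G_0$ with $j\le k$. As $G_0$ is Noetherian, step 3 stops, and then $L=G_0$ by Lemma~\ref{trace}. Hermite reduction writes a basis of $L$ as $\C[\theta]$--combinations of the $[f^jm_i]$, which gives the representatives.
\end{proof}

\begin{rem}
Each candidate returned by the algorithm of \cite[\S2]{Sch05} is $t$--invariant and maps onto the Jacobian algebra. By Lemma~\ref{trace} it already equals $G_0$. So the test on the mean value of the spectrum in \cite[\S7]{Sch05} always succeeds the first time.
\end{rem}

\section{V--filtration}

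The V--filtration can be read from any $D$--invariant lattice.

\begin{lem}\label{eigen}
Let $\Lambda$ be a $D$--invariant $\C[\tau]$--lattice. The eigenvalues of $D$ on $\Lambda/\tau\Lambda$ are rational. If they lie in $[-r,r]$ for an integer $r$, and if $0\le\alpha<1$, then
\[
\tau^r\Lambda\subset V_\alpha\subset\theta^r\Lambda,
\]
and $V_\alpha/\tau^r\Lambda$ is the sum of the generalized eigenspaces of $D$ on $\theta^r\Lambda/\tau^r\Lambda$ with eigenvalues $\le\alpha$.
\end{lem}
\begin{proof}
The eigenvalues of $D$ on $V_\gamma/V_\beta$ are rational and lie in $(\beta,\gamma]$. The first claim follows, as $\Lambda/\tau\Lambda$ is a subquotient of such a space. By \eqref{comm}, the eigenvalues on $\theta^k\Lambda/\theta^{k-1}\Lambda$ lie in $[k-r,k+r]$. So they are $\le0$ for $k\le-r$ and $\ge1$ for $k>r$.

For $D$--invariant lattices $\Lambda_1,\Lambda_2$ and large $k$, the space
\[
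\Lambda_1/(\Lambda_1\cap\Lambda_2)\cong(\Lambda_1+\Lambda_2)/\Lambda_2
\]
is a quotient of $\Lambda_1/\tau^k\Lambda_1$ and a subspace of $\theta^k\Lambda_2/\Lambda_2$. If $(\Lambda_1,\Lambda_2)$ is $(\tau^r\Lambda,V_\alpha)$ or $(V_\alpha,\theta^r\Lambda)$, any eigenvalue of $D$ on this space is thus both $\le\alpha$ and $>\alpha$. So the space is zero, which proves the two inclusions. The last claim holds because the eigenvalues are $\le\alpha$ on $V_\alpha/\tau^r\Lambda$ and $>\alpha$ on $\theta^r\Lambda/V_\alpha$.
\end{proof}

This computes $V_\bullet$ from the output of Algorithm~\ref{algG}. Start with the $\C[\tau]$--span $\Lambda$ of $\ul e$, and replace $\Lambda$ by $\Lambda+D\Lambda$ until it is $D$--invariant. The process stops, because it stays inside any $V_\beta$ containing $\ul e$, and $V_\beta$ is Noetherian. Lemma~\ref{eigen} then gives $\C[\tau]$--bases of the finitely many $V_\alpha$ with $0\le\alpha<1$, and $V_{\alpha+k}=\theta^kV_\alpha$ gives the others.

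We also obtain $V_\alpha G_0$. Fix a $\C[\tau]$--basis of $V_\alpha$, and let $\theta^s$ be the highest power of $\theta$ in its $\ul e$--coordinates. Then $V_\alpha G_0$ consists of those $\ul ev$, with $v\in\C[\theta]^\mu$ of degree $\le s$, whose coordinates in the fixed basis involve no positive power of $\theta$. This is a finite linear system for $v$. Passing from $\alpha$ to $\alpha-1$ lowers $s$ by one, so
\begin{equation}\label{below}
V_\alpha G_0=0\qquad\text{for }\alpha\ll0.
\end{equation}

\section{Spectrum}

The spectrum of $f$ consists of the jumps, with multiplicities, of the filtration induced by $V_\bullet$ on $G_0/\theta G_0$. Lifting a basis compatible with this filtration splits $V_\bullet$ on all of $G$.

\begin{defn}
A basis $\ul\phi$ of $G_0$ is \emph{adapted}, with \emph{exponents} $\alpha_1,\dots,\alpha_\mu\in\Q$, if for all $\alpha$
\begin{equation}\label{adapted}
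V_\alpha=\bigoplus_{i=1}^\mu\ \bigoplus_{k\in\Z,\ k+\alpha_i\le\alpha}\C\,\theta^k\phi_i.
\end{equation}
\end{defn}

\begin{alg}\label{algV}\

\noindent\emph{Input:} The matrix $A^{\ul e}$ for a basis $\ul e$ of $G_0$.

\noindent\emph{Output:} An adapted basis $\ul\phi$, in $\ul e$--coordinates, and its exponents, which form the spectrum of $f$.
\begin{enumerate}
\item Compute $V_\bullet$ as in the previous section.
\item Run through its indices $\alpha$ in increasing order, starting from one with $V_\alpha G_0=0$ and from the empty list $\ul\phi$. At each index, append elements $\phi_i\in V_\alpha G_0$ so that the list maps to a basis of the image of $V_\alpha G_0$ in $G_0/\theta G_0$. Give the new elements the exponent $\alpha_i:=\alpha$.
\item Return the list when it has $\mu$ elements.
\end{enumerate}
\end{alg}

\begin{lem}\label{lemV}
Algorithm~\ref{algV} stops and has the stated output.
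\end{lem}
\begin{proof}
It stops because $V_\bullet$ is exhaustive, and the exponents form the spectrum by construction. Every element of $V_\alpha G_0$ is a $\C$--combination of the $\phi_i$ with $\alpha_i\le\alpha$, plus an element of $V_\alpha\cap\theta G_0=\theta V_{\alpha-1}G_0$. By \eqref{below} and induction, $V_\alpha G_0$ is spanned by the $\theta^k\phi_i$ with $k\ge0$ and $k+\alpha_i\le\alpha$. So the $\mu$ elements $\phi_i$ generate $G_0$ and hence form a basis. Finally, any $g\in V_\alpha$ has $\theta^kg\in V_{\alpha+k}G_0$ for large $k$, which gives \eqref{adapted}.
\end{proof}

For an adapted basis $\ul\phi$, put
\[
\Delta:=\diag(\alpha_1,\dots,\alpha_\mu),\qquad C:=A^{\ul\phi}-\theta\Delta.
\]
If $C$ is constant, then $\ul\phi$ is good. Give the vector $\theta^k\epsilon_i$ the \emph{weight} $k+\alpha_i$, and the matrix $\theta^kE_{ij}$ the weight $k+\alpha_i-\alpha_j$. A vector or matrix has weight $w$ if all its terms do. Weights add under multiplication. We shall use only the following base changes.

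\begin{lem}\label{change}
Let $X\in\C[\theta]^{\mu\times\mu}$ have weight $w$, where either $w<0$, or $w=0$ and $X(0)=0$. Then $\ul\phi(E+X)$ is an adapted basis with the same exponents, and passing to it replaces $C$ by
\begin{equation}\label{gauge}
C+(E+X)^{-1}\bigl([C,X]+w\theta X\bigr).
\end{equation}
\end{lem}
\begin{proof}
If $X_{ij}\ne0$, then $\alpha_i<\alpha_j$, so $X$ is nilpotent. Thus $P:=E+X$ and $P^{-1}=\sum_k(-X)^k$ are polynomial, with terms of weight $\le0$ only, and \eqref{adapted} is preserved. The new matrix of $t$ is $P^{-1}(A^{\ul\phi}P+\theta^2\dth X)$. Subtracting $\theta\Delta$ and using $[\Delta,X]+\theta\dth X=wX$ gives $P^{-1}(CP+w\theta X)$, which is \eqref{gauge}.
\end{proof}

\section{Good lattices}

In \cite{Sch05}, a lattice is called good if it has the strictness property of Theorem~\ref{input}(3). We now translate this property into a statement about $C$.

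If $v\in\C[\tau,\theta]^\mu$ has weight $\alpha$, then $(\Delta+\theta\dth)v=\alpha v$, and therefore
\begin{equation}\label{action}
(D-\alpha)\,\ul\phi v=\ul\phi\,\tau Cv.
\end{equation}
Since $DV_\alpha\subset V_\alpha$, all terms of $C$ have weight $\le1$. Let $N$ be the sum of those of weight $1$. By \eqref{adapted}, we may identify $\bigoplus_\alpha\gr_\alpha$ with $\C[\tau,\theta]^\mu$, graded by weight. Then $\bigoplus_\alpha G_k\gr_\alpha$ becomes $\tau^k\C[\theta]^\mu$, and $\bigoplus_\alpha(D-\alpha)$ becomes $\tau N$ by \eqref{action}. So $N$ is nilpotent, and Theorem~\ref{input}(3) for $k=0$, multiplied by $\theta^p$, reads
\begin{equation}\label{strict}
N^p\,\C[\tau,\theta]^\mu\cap\C[\theta]^\mu=N^p\,\C[\theta]^\mu\qquad(p\ge1).
\end{equation}

\begin{lem}\label{jordan}
Let $J:=N(0)$. There is a matrix $P\in\C[\theta]^{\mu\times\mu}$ of weight $0$ with
\begin{equation}\label{linear}
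P(0)=E,\qquad NP=PJ.
\end{equation}
\end{lem}
\begin{proof}
The matrix $J$ is nilpotent of weight $1$. The kernels and images of its powers are graded, so the usual construction gives a Jordan basis of $\C^\mu$ consisting of homogeneous vectors. Let $v,Jv,\dots,J^{p-1}v$ be one of its chains, with $J^pv=0$. Then $\theta$ divides $N^pv$, and \eqref{strict} gives $u\in\C[\theta]^\mu$ with $N^p(\tau v)=N^pu$. Taking a homogeneous component, we may assume that $u$ has the weight of $\tau v$. Define $P$ on each chain by
\[
PJ^iv:=N^i(v-\theta u)\qquad(0\le i<p).
\]
Then $P$ has weight $0$ and $P(0)=E$. Since $N^p(v-\theta u)=0$, we have $NP=PJ$.
\end{proof}

Each entry of a matrix of weight $0$ has at most one term. So \eqref{linear} is a linear system in at most $\mu^2$ scalar unknowns.

\section{Good bases}

A solution of \eqref{linear} makes the part of weight $1$ of $C$ constant. In lower weights, the summand $w\theta X$ in \eqref{gauge} can cancel any term divisible by $\theta$.

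\begin{alg}\label{algM}\

\noindent\emph{Input:} A cohomologically tame polynomial $f\in\C[\ul x]$.

\noindent\emph{Output:} Elements of $\C[\ul x,\theta]$ representing a good basis $\ul\phi$ of $G_0$, and the matrix $A^{\ul\phi}$.
\begin{enumerate}
\item Compute an adapted basis $\ul\phi$ by Algorithms~\ref{algG} and~\ref{algV}, and its matrices $\Delta$, $C$, $N$ and $J$. Update $C$ whenever $\ul\phi$ changes.
\item Find a polynomial solution $P$ of \eqref{linear} of weight $0$, and replace $\ul\phi$ by $\ul\phi P$.
\item While $C$ is not constant, do the following. Write $C=\sum\theta^kC_{\beta,k}$, where $C_{\beta,k}$ is constant and $\theta^kC_{\beta,k}$ has weight $\beta$. Take the lexicographically largest pair $(\beta,k)$ with $k\ge1$ and $C_{\beta,k}\ne0$, and replace $\ul\phi$ by $\ul\phi(E+X)$, where
\[
X:=\frac{\theta^{k-1}C_{\beta,k}}{1-\beta}.
\]
\item Return $\ul\phi$ and $C+\theta\Delta$.
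\end{enumerate}
\end{alg}

\begin{thm}\label{main}
For every cohomologically tame polynomial $f$, Algorithm~\ref{algM} stops and returns a good basis of the Brieskorn lattice, together with the matrix of $t$ in this basis.
\end{thm}
\begin{proof}
Steps 1 and 2 can be carried out by Lemmas~\ref{lemG}, \ref{lemV} and~\ref{jordan}. By Lemma~\ref{change} with $X=P-E$, step 2 keeps the basis adapted and replaces $C$ by $P^{-1}CP$. The part of weight $1$ is now the constant matrix $P^{-1}NP=J$.

Consider a round of step 3 which starts from an adapted basis with this property. Then $\beta<1$, so $X$ is defined and has weight $w=\beta-1<0$. By Lemma~\ref{change}, the new basis is adapted, and $C$ is replaced by
\[
C-\theta^kC_{\beta,k}+[J,X]+(\text{terms of weight}<\beta).
\]
Here $[J,X]$ has weight $\beta$ and is $\theta^{k-1}$ times a constant matrix. So the part of weight $1$ is still $J$, and the next round, if there is one, has a smaller pair $(\beta,k)$. Only finitely many matrices $\theta^kE_{ij}$ with $k\ge1$ have weight $<1$, so step 3 stops.

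At the end $\ul\phi$ is adapted and $C$ is constant, so $\ul\phi$ is good. It arises from the basis $\ul e$ of Algorithm~\ref{algG} by explicit matrices over $\C[\theta]$. Applying these to the representatives of $\ul e$ gives representatives of $\ul\phi$ in $\C[\ul x,\theta]$.
\end{proof}

\section{Example}\label{example}

The polynomial $f=x^2+y^2+x^2y^2$ from \cite{Dou99} and \cite[\S8]{Sch05} has $\mu=5$ and can be treated by hand. The relations $2[x(1+y^2)h]=\theta[\partial_xh]$ and $2[y(1+x^2)h]=\theta[\partial_yh]$ give
\begin{align*}
t[1]&=\tfrac12\theta[1]+[x^2], &
t[x^2]&=\tfrac12\theta[1]+(\tfrac32\theta-1)[x^2],\\
[x^4]&=\tfrac12\theta[1]+(\theta-1)[x^2], &
t[m]&=(\theta-1)[m]\quad(m=x,y,xy).
\end{align*}
By Lemma~\ref{trace}, $\ul\phi=[1,x^2,x,y,xy]$ is a basis of $G_0$. The monomials $1,x^4,x,y,xy$ also form a basis of the Jacobian algebra, but they span a proper submodule of $G_0$, with quotient $\C[\theta]/(\theta-1)$. If Algorithm~\ref{algG} starts from them, it reaches $G_0$ in one round by adding $t[1]$.

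With $\Delta=\diag(\frac12,\frac32,1,1,1)$, we have
\[
C=E_{21}+\tfrac12\theta E_{12}-\diag(0,1,1,1,1).
\]
All terms have weight $\le1$, and $N=E_{21}$ is nilpotent. By \eqref{action}, the right side of \eqref{adapted} has the properties in Theorem~\ref{input}(2), so $\ul\phi$ is adapted. As $N$ is constant, we may take $P=E$. The only non--constant term of $C$ has weight $0$, so step 3 uses $X=\frac12E_{12}$. This gives the good basis $[1,x^2+\frac12,x,y,xy]$, in which $t$ has the matrix
\[
\begin{pmatrix}
-\frac12&\frac14&0&0&0\\
1&-\frac12&0&0&0\\
0&0&-1&0&0\\
0&0&0&-1&0\\
0&0&0&0&-1
\end{pmatrix}
+\theta\diag\bigl(\tfrac12,\tfrac32,1,1,1\bigr).
\]
Up to the order of the basis, this agrees with the machine computation in \cite[\S8]{Sch05}.

\end{document}
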